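\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Tt}{\mathbf{T}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Av}{Av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A polynomial approach to generalized Skewes' numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Bailleul, Hayani and Untrau on generalized Skewes' numbers. Their disproof of a conjecture of Fiorilli is deduced from Bertrand's postulate. Their three conditional results are obtained by averaging two explicit polynomials: a Bernstein polynomial gives the rate of convergence to the logarithmic density of a prime number race, and a Riesz product bounds the first change of leader. No optimal transport or large deviation estimate is needed. Under the same hypotheses, we get a faster rate of convergence and a smaller bound in the race between quadratic residues and nonresidues.
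\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chebyshev's bias}

Let $q\ge3$, let $a,b$ be distinct invertible classes modulo $q$, and let $\pi(x;q,a)$ count the primes $p\le x$ in the class $a$. On a logarithmic scale, the proportion of time during which $a$ has been ahead of $b$ is
\[
D_{q;a,b}(X):=\frac{1}{X-\log2}\int_{\log2}^X\ind_{\pi(e^y;q,a)>\pi(e^y;q,b)}\dd y .
\]
Rubinstein and Sarnak \cite{RS} showed that this proportion has a limit $\delta_{q;a,b}\in(0,1)$, assuming the Generalized Riemann Hypothesis (GRH) and the linear independence over the rationals of the non-negative ordinates of the zeros of Dirichlet $L$-functions. The limit is below $\frac12$ when $a$ is a square and $b$ is not, which accounts for the bias noticed by Chebyshev modulo $4$. One can also let the set $R_q$ of invertible squares race against the set $NR_q$ of invertible nonsquares. The squares are ahead at $x$ when
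\begin{equation}\label{eq:RNR}
\frac1{|R_q|}\sum_{a\in R_q}\pi(x;q,a)>\frac1{|NR_q|}\sum_{b\in NR_q}\pi(x;q,b).
\end{equation}

\subsection{Generalized Skewes' numbers}

By analogy with Skewes' problem on the first sign change of $\pi(x)-\mathrm{li}(x)$, let $x_{q;a,b}$ be the least $x\ge2$ with $\pi(x;q,a)>\pi(x;q,b)$. Define $x_{q;R,NR}$ and $x_{q;NR,R}$ in the same way from \eqref{eq:RNR} and from the opposite strict inequality. Write $\rho(q)$ for the number of square roots of $1$ modulo $q$. Fiorilli \cite[Conj.~1.19]{Fi} predicted that
\[
\log\log x_{q;R,NR}\asymp\frac{\rho(q)}{\log\rad(q)}
\]
along any sequence of moduli for which the right-hand side tends to infinity.

Bailleul, Hayani and Untrau \cite{BHU} disproved this prediction. They also obtained a rate for the convergence $D_{q;a,b}(X)\to\delta_{q;a,b}$ and upper bounds for $x_{q;a,b}$ and $x_{q;R,NR}$. These last three results assume GRH and an effective linear independence hypothesis $\mathrm{ELI}_A$, which is modelled on work of Lamzouri \cite{La} and Ng \cite{Ng} and recalled in Conjecture~\ref{conj:ELI}. For $a=1$, a bound under GRH alone had been found earlier by Schlage-Puchta \cite{SP}.

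\subsection{Overview of the results}

Our purpose is to give simpler proofs of Theorems 1.3--1.6 of \cite{BHU}. Each of the four statements below contains its counterpart there. The first is unconditional.

\begin{theorem}\label{th:disproof}
Let $h\colon\Nn\to\Rr_{>0}$ increase to infinity. There is a sequence $(q_n)_n$ of square-free integers such that $\rho(q_n)/\log q_n\to\infty$ and such that, for every $L>0$ and all large $n$,
\[
\min\bigl(h(x_{q_n;R,NR}),\,h(x_{q_n;NR,R})\bigr)>L\,\frac{\rho(q_n)}{\log q_n}.
\]
\end{theorem}

This is \cite[Th.~1.3]{BHU}, with one sequence serving for both directions and all $L$. Fiorilli's conjecture is contradicted by taking $h(n)=\log\log n$ for large $n$.

In the remaining statements, $A>1$ is fixed.

\begin{theorem}\label{th:rate}
Let $q\ge3$ and let $a,b$ be distinct invertible classes modulo $q$. Assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(\XX)$ for $\XX=\{\chi\bmod q:\chi(a)\ne\chi(b)\}$. Then, for all $X\ge16$,
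\[
|D_{q;a,b}(X)-\delta_{q;a,b}|\ll_A\varphi(q)(\log q)(\log\log X)^2(\log X)^{-\frac1{3A}}.
\]
\end{theorem}

Since $\log q\ll\varphi(q)$ and $\log\log X\ll_A(\log X)^{1/(12A)}$, the right-hand side is
\[
\ll_A\varphi(q)^{\frac32}(\log q)^{\frac34+\frac1{4A}}(\log\log X)(\log X)^{-\frac1{4A}},
\]
which is the bound proved in \cite[Th.~1.4]{BHU} for $X$ large in terms of $q$.

\begin{theorem}\label{th:ab}
Under the hypotheses of Theorem~$\ref{th:rate}$, we have $\log\log x_{q;a,b}\ll_A\varphi(q)^A(\log q)^{A+1}$. In particular,
\[
\log\log\log x_{q;a,b}\ll_A\log\varphi(q).
\]
\end{theorem}

\begin{theorem}\label{th:RNR}
Let $q\ge3$. Assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(\XX)$, where $\XX$ is the set of non-principal real characters modulo $q$. Then
\[
\log\log\log x_{q;R,NR}\ll_A\log\bigl(\rho(q)\log\rad(q)\bigr).
\]
\end{theorem}

The last assertion of Theorem~\ref{th:ab} is \cite[Th.~1.5]{BHU}. When $\rho(q)/\log\rad(q)\to\infty$, Theorem~\ref{th:RNR} gives the bound $O_A(\log\rho(q))$. It therefore removes the first term from the bound $O_A\bigl(\rho(q)/\log\rad(q)+\log\rho(q)\bigr)$ of \cite[Th.~1.6]{BHU}.

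The simplification comes from four changes.
\begin{enumerate}
\item The counterexamples of \cite{BHU} prescribe the quadratic character of the small primes, using quadratic reciprocity and Linnik's theorem. We let the small primes divide the modulus.
\item As in \cite{RS,BHU}, we truncate the explicit formula. We measure the error on unit intervals, as in Cram\'er's mean square estimate (see \cite{Cr} and \cite[\S13.1]{MV}). A Fej\'er majorant then disposes of the double sum over zeros treated in the appendix of \cite{BHU}.
\item The rate of convergence is obtained in \cite{BHU} from a Kronecker--Weyl theorem for the Wasserstein metric on a torus of large dimension, based on the Bobkov--Ledoux inequality. We only approximate a step function of one real variable by a polynomial, following Bernstein's proof \cite{Be} of the Weierstrass theorem.
\item The Skewes' numbers are bounded in \cite{BHU} by combining that rate with lower bounds for the densities, which rest on \cite{FM} and \cite{MO}. We find a single large value of the truncated sum with a Riesz product, and densities play no part.
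\end{enumerate}
The device in (4) is classical. Products of non-negative kernels give Bohr and Jessen's proof \cite{BJ} of Kronecker's theorem, and the fact that only relations with small coefficients matter for oscillation theorems goes back to Bateman et al.\ \cite{BBHKS}. Closest to our use of effective linear independence is Lamzouri's paper \cite{La}. He compares the moments of a short sum over zeros of $\zeta$ with those of a random model, and transfers its large values to the full sum with the Fej\'er kernel.

No result of \cite{BHU} is used in the proofs. From the theory of $L$-functions we need only the textbook estimates \eqref{eq:RvM}, \eqref{eq:local}, \eqref{eq:explicit} and \eqref{eq:PNT}.

\subsection*{Organization of the paper}
Section~\ref{sec:disproof} proves Theorem~\ref{th:disproof}. Section~\ref{sec:ELI} recalls $\mathrm{ELI}_A$ and draws the one consequence of it that we need. Section~\ref{sec:races} treats an arbitrary race and deduces Theorems~\ref{th:rate}--\ref{th:RNR}.

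\subsection*{Notations}
\begin{itemize}
\item $\rad(q)$ is the product of the primes dividing $q$, $\chi_0$ is the principal character, and $q_\chi$ is the conductor of $\chi$.
\item $\gamma_\chi$ runs over the ordinates of the non-trivial zeros of $L(s,\chi)$, with multiplicity.
\item $\Tt^N=(\Rr/2\pi\Zz)^N$ carries its uniform probability measure.
\item $\Av_If=|I|^{-1}\int_If(y)\dd y$ for an interval $I$, and $\|f\|_Y=\bigl(\int_Y^{Y+1}|f(y)|^2\dd y\bigr)^{1/2}$.
\item A Skewes' number is $\infty$ if the corresponding inequality never holds, and $h(\infty)=\infty$. Estimates for iterated logarithms of Skewes' numbers are meant as upper bounds only.
\item Implied constants are absolute unless a subscript indicates otherwise.
\end{itemize}

\section{A short disproof of Fiorilli's conjecture}\label{sec:disproof}

Primes dividing the modulus do not take part in the race. We use this to delay the start, and then adjust $\rho(q)/\log q$ with one extra prime factor.

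\begin{proof}[Proof of Theorem~$\ref{th:disproof}$]
Let $2=p_1<p_2<\cdots$ be the primes and put $f(n)=\min\bigl(n,\sqrt{h(n)}\bigr)$. By Bertrand's postulate, $\log(p_1\cdots p_n)\le n^2$ and there is a prime $P_n$ with $\log P_n=2^n/f(n)+O(1)$. For large $n$ we have $P_n>p_n$, so
\[
q_n:=p_1\cdots p_nP_n
\]
is square-free with exactly $n$ odd prime factors. Thus $\rho(q_n)=2^n$ and $\log q_n\sim2^n/f(n)$. It follows that $\rho(q_n)/\log q_n\sim f(n)$, which tends to infinity and is $o(h(n))$. On the other hand, for $q=q_n$ both sides of \eqref{eq:RNR} vanish when $x\le p_n$. Both Skewes' numbers therefore exceed $n$, and their images under $h$ are at least $h(n)$.
\end{proof}

\begin{remark}
The initial tie is not essential. With the congruences of Chowla used in \cite[\S2]{BHU}, Dirichlet's theorem is enough to turn it into a strict lead. Fix a large $n$, and let $\mathfrak p_1<\mathfrak p_2<\cdots$ be the primes congruent to $1$ modulo $4p_1\cdots p_n$. By reciprocity, $p_1,\dots,p_n$ are squares modulo $q=\mathfrak p_1\cdots\mathfrak p_k$. The ratio $\rho(q)/\log q$ starts below $f(n)$ and at most doubles when $k$ increases by $1$. It is unbounded, because $\sum1/\mathfrak p_k=\infty$ forces $\mathfrak p_k\le k^2$ infinitely often. So it lies in $[f(n),2f(n)]$ for some $k$. To give the lead to the nonresidues instead, begin the product with a prime modulo which $p_1,\dots,p_n$ are all nonresidues.
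\end{remark}

\section{Effective linear independence and trigonometric polynomials}\label{sec:ELI}

Let $\XX$ be a set of Dirichlet characters modulo $q$. List the positive ordinates $\gamma_\chi$, for all $\chi\in\XX$, as $\gamma_1\le\gamma_2\le\cdots$, and let $N=N(T)$ be the number of those that do not exceed $T$. The following hypothesis is \cite[Conj.~4.1]{BHU}.

\begin{conjecture}[$\mathrm{ELI}_A(\XX)$]\label{conj:ELI}
For $T\ge T_0$ and every non-zero $k\in\Zz^N$ with $\max_j|k_j|\le N$,
\[
|k_1\gamma_1+\dots+k_N\gamma_N|\ge cN^{-N^A}.
\]
\end{conjecture}

As in the uniform estimates of \cite{BHU}, the positive constants $c$ and $T_0$ are understood to be independent of $q$ and $\XX$. We allow both to depend on $A$.

\begin{lemma}\label{lem:average}
Assume $\mathrm{ELI}_A(\XX)$, and let $T\ge T_0$ be such that $N\ge\max(3,4/c)$. Let $G$ be a trigonometric polynomial on $\Tt^N$ of degree at most $N$ in each variable. For every $\phi\in\Tt^N$ and every interval $I$ of length at least $\frac12N^{4N^A}$,
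\[
\Bigl|\Av_IG(\gamma_1y+\phi_1,\dots,\gamma_Ny+\phi_N)-\int_{\Tt^N}G\Bigr|\le\frac1N\int_{\Tt^N}|G|.
\]
\end{lemma}

\begin{proof}
The constant term of $G$ is $\int G$. There are at most $(3N)^N$ other terms, each with a coefficient of modulus at most $\int|G|$. Since $|\Av_Ie^{i\alpha y}|\le2/(|\alpha||I|)$, their total contribution is at most $\int|G|$ times
\[
(3N)^N\frac{2N^{N^A}}{c|I|}\le\frac4c\Bigl(\frac3{N^2}\Bigr)^N\le\frac1N.\qedhere
\]
\end{proof}

\section{Prime number races}\label{sec:races}

Let $q\ge3$ and let $t\colon(\Zz/q\Zz)^\times\to\Rr$ be a non-zero function of mean zero, extended by $0$ to the integers not coprime to $q$. Write
\[
t=\sum_{\chi\in\XX}c_\chi\chi\quad(c_\chi\ne0),\qquad Q:=|\XX|\log q,
\]
so that $\chi_0\notin\XX$, $c_{\overline\chi}=\overline{c_\chi}$ and $Q\ge\log3>1$. \emph{Throughout this section we assume $\mathrm{GRH}$ and $\mathrm{ELI}_A(\XX)$.} Put
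\[
\pi(x;t)=\sum_{p\le x}t(p),\qquad\theta(x;t)=\sum_{p\le x}t(p)\log p,\qquad\psi(x;t)=\sum_{n\le x}t(n)\Lambda(n),
\]
and similarly with a character in place of $t$. We study
\[
E(y):=ye^{-y/2}\pi(e^y;t),\qquad D(X):=\Av_{[\log2,X]}\ind_{E>0},\qquad x(t):=\inf\{x\ge2:\pi(x;t)>0\}.
\]
Multiplying $t$ by a positive constant changes neither $D(X)$ nor $x(t)$, so we assume that $\max_\chi|c_\chi|=1$.

We shall approximate $E$ by $m+S_T$, where
\begin{align*}
m&:=-\sum_{\chi\in\XX}c_\chi\bigl(\ind_{\chi^2=\chi_0}+2\ord_{s=1/2}L(s,\chi)\bigr)\in\Rr,\\
S_T(y)&:=-\sum_{\chi\in\XX}c_\chi\sum_{0<|\gamma_\chi|\le T}\frac{e^{i\gamma_\chi y}}{\frac12+i\gamma_\chi}=\sum_{j=1}^Nr_j\cos(\gamma_jy+\phi_j).
\end{align*}
The last equality comes from pairing conjugate zeros, and $r_j=2|c_\chi|/|\frac12+i\gamma_j|$ when $\gamma_j$ belongs to $\chi$. Zeros at $s=\frac12$ are not excluded by Conjecture~\ref{conj:ELI}, which is why they appear in $m$. Finally, set
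\[
g(\omega):=\sum_{j=1}^Nr_j\cos\omega_j\quad(\omega\in\Tt^N),\qquad B:=\sum_{j=1}^Nr_j,\qquad W=W(T):=\sum_{\chi\in\XX}|c_\chi|\log(q_\chi T).
\]
Thus $S_T(y)=g(\gamma_1y+\phi_1,\dots,\gamma_Ny+\phi_N)$ and $|g|\le B$.

\subsection{Consequences of the Riemann--von Mangoldt formula}

For $\chi\ne\chi_0$, $T\ge4$ and $u\in\Rr$, we have \cite[Cor.~14.7 and Th.~10.17]{MV}
\begin{align}
\#\{0<\gamma_\chi\le T\}&=\frac T{2\pi}\log\frac{q_\chi T}{2\pi e}+O(\log(q_\chi T)),\label{eq:RvM}\\
\#\{|\gamma_\chi-u|\le1\}&\ll\log\bigl(q_\chi(|u|+2)\bigr).\label{eq:local}
\end{align}
From the definitions and \eqref{eq:local} we get, for $T\ge2$,
\begin{equation}\label{eq:W}
1\le W\ll Q\log T,\qquad|m|\ll W.
\end{equation}

\begin{lemma}\label{lem:sizes}
If $T$ exceeds a suitable absolute constant, then
\[
|\XX|T\le N\ll QT\log T,\qquad B\asymp W\log T,
\]
and the random variable $g$ on $\Tt^N$ has a density bounded by an absolute constant.
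\end{lemma}

\begin{proof}
The bounds for $N$ follow from \eqref{eq:RvM}. So do those for $B$, since partial summation gives
\[
\sum_{0<\gamma_\chi\le T}\frac1{|\frac12+i\gamma_\chi|}=\frac{\log T}{2\pi}\log\bigl(q_\chi\sqrt T\bigr)+O(\log(q_\chi T)).
\]
Next, choose $\chi$ with $|c_\chi|=1$. By \eqref{eq:RvM}, it has three positive ordinates below an absolute constant, so three of the $r_j$ are $\gg1$. The characteristic function of $g$ is $\prod_jJ_0(r_j\xi)$, and the Bessel function satisfies $|J_0(u)|\le\min(1,|u|^{-1/2})$. The product is therefore $O((1+|\xi|)^{-3/2})$, and Fourier inversion bounds the density.
\end{proof}

Since $N\ge T$, we may enlarge $T_0$, in terms of $A$ only, so that Lemmas~\ref{lem:average} and~\ref{lem:sizes} apply and $N>8$ for all $T\ge T_0$. For such $T$ we put
\begin{equation}\label{eq:XT}
X_T:=(N\log q)^{4N^A},\qquad\text{so that}\qquad X_T\ge\max\bigl(N^{4N^A},(QT)^4\bigr).
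\end{equation}

\subsection{The explicit formula on unit intervals}

Under GRH, for characters modulo $q$ we have
\begin{align}
\psi(x;\chi)&=-\sum_{|\gamma_\chi|\le U}\frac{x^{1/2+i\gamma_\chi}}{\frac12+i\gamma_\chi}+O\Bigl(\Bigl(\frac xU+x^{1/4}\Bigr)\log^2(qx)\Bigr)&&(\chi\ne\chi_0,\ 2\le U\le x),\label{eq:explicit}\\
\psi(x;\chi)&=\ind_{\chi=\chi_0}\,x+O\bigl(\sqrt x\log^2(qx)\bigr)&&(x\ge1).\label{eq:PNT}
\end{align}
See \cite[Ch.~19]{Da} or \cite[Th.~12.12]{MV} for the first estimate, and \cite[Th.~13.7]{MV} for the second.

\begin{lemma}\label{lem:truncation}
For all $T\ge2$ and $Y\ge\log2$,
\[
\|E-m-S_T\|_Y\ll\frac{W(T)}{\sqrt T}+\frac{Q\log q}Y.
\]
\end{lemma}

\begin{proof}
The function $v\mapsto8\sin^2(v/2)/v^2$ majorizes $\ind_{[0,1]}$, and its Fourier transform is bounded and supported in $[-1,1]$. Inserting it with $v=y-Y$, expanding the square and using \eqref{eq:local}, we find for $U\ge T$ that
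\[
\Bigl\|\sum_{T<|\gamma_\chi|\le U}\frac{e^{i\gamma_\chi y}}{\frac12+i\gamma_\chi}\Bigr\|_Y^2
\ll\sum_{\substack{|\gamma_\chi|,|\gamma'_\chi|>T\\|\gamma_\chi-\gamma'_\chi|\le1}}\frac1{|\gamma_\chi\gamma'_\chi|}
\ll\sum_{|\gamma_\chi|>T}\frac{\log(q_\chi|\gamma_\chi|)}{\gamma_\chi^2}\ll\frac{\log^2(q_\chi T)}T.
\]
By the triangle inequality and symmetry, for any $T,U\ge2$,
\begin{equation}\label{eq:tail}
\|S_U-S_T\|_Y\ll W(T)/\sqrt T+W(U)/\sqrt U.
\end{equation}

Let $F(y)=e^{-y/2}\theta(e^y;t)$ and take $U=e^Y$. Since $\theta(x;\chi)=\psi(x;\chi)-\psi(\sqrt x;\chi^2)+O(x^{1/3})$, estimates \eqref{eq:explicit} and \eqref{eq:PNT} give
\[
F(y)=m+S_U(y)+O\bigl(e^{-y/6}Q\log q\bigr)\qquad(Y\le y\le Y+1).
\]
As $W(U)/\sqrt U\ll Q/Y$, this and \eqref{eq:tail} prove the lemma with $F$ in place of $E$. The case $T=2$, where $|m|+|S_2|\ll Q$ by \eqref{eq:local}, shows in particular that $\|F\|_Y\ll Q\log q$ for all $Y\ge\log2$. Partial summation, followed by the Cauchy--Schwarz inequality on unit intervals, now yields
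\[
E(y)-F(y)=ye^{-y/2}\int_{\log2}^yF(v)\frac{e^{v/2}}{v^2}\dd v
\ll(Q\log q)\,ye^{-y/2}\sum_{1\le n\le y+1}\frac{e^{n/2}}{n^2}\ll\frac{Q\log q}y.\qedhere
\]
\end{proof}

\subsection{Quantitative convergence to the logarithmic density}

Theorem~\ref{th:rate} is the special case of the following result in which $t$ is a positive multiple of $\ind_{\{a\}}-\ind_{\{b\}}$, since $Q\le\varphi(q)\log q$.

\begin{theorem}\label{th:general-rate}
The limit $\delta=\lim_{X\to\infty}D(X)$ exists, and for all $X\ge16$,
\[
|D(X)-\delta|\ll_AQ(\log\log X)^2(\log X)^{-\frac1{3A}}.
\]
\end{theorem}

\begin{proof}
First let $T\ge T_0$ and $X\ge X_T$, and put
\[
I=[\log2,X],\qquad\Delta=(B^2/T)^{1/3},\qquad\delta_T=\Pp(m+g>0).
\]
We square Lemma~\ref{lem:truncation} and sum over $Y=\log2+n$ for the integers $0\le n\le X$. In view of \eqref{eq:XT}, this gives
\begin{equation}\label{eq:L2}
\Av_I(E-m-S_T)^2\ll\frac{W^2}T+\frac{Q^4}X\ll\frac{W^2}T\ll\Delta^3.
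\end{equation}

For $v\in[-B,B]$, let $Z_v$ be the mean of $N$ independent random variables taking the values $\pm B$ with probabilities $\frac12(1\pm v/B)$. It has expectation $v$ and variance at most $B^2/N\le\Delta^3$. The function
\[
P(v):=\Pp(m+Z_v>-\Delta)
\]
is a polynomial in $v$ of degree at most $N$, with values in $[0,1]$ on $[-B,B]$. For every real $w$ we have
\begin{equation}\label{eq:sandwich}
\ind_{w\ge0}\le P(v)+\Delta+\frac{(w-m-v)^2}{\Delta^2},\qquad P(v)\le\ind_{m+v>-2\Delta}+\Delta.
\end{equation}
Indeed, if $w\ge0$ then $1-P(v)\le\Pp(|w-m-Z_v|\ge\Delta)$, and if $m+v\le-2\Delta$ then $P(v)\le\Pp(|Z_v-v|\ge\Delta)$. In both cases Chebyshev's inequality gives the claim.

We average the first inequality of \eqref{eq:sandwich} over $I$, with $w=E(y)$ and $v=S_T(y)$, and use \eqref{eq:L2}. We then apply Lemma~\ref{lem:average} to $G=P(g)$, noting that $1/N\ll\Delta$, and finally the second inequality of \eqref{eq:sandwich}. We obtain
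\[
\Av_I\ind_{E\ge0}\le\Av_IP(S_T)+O(\Delta)=\int_{\Tt^N}P(g)+O(\Delta)\le\Pp(m+g>-2\Delta)+O(\Delta).
\]
Since $g$ has a bounded density, the right-hand side is $\delta_T+O(\Delta)$. Changing the signs of $E$, $m$, $S_T$ and $g$ gives likewise $\Av_I\ind_{E\le0}\le1-\delta_T+O(\Delta)$. Hence $D(X)=\delta_T+O(\Delta)$ for all $X\ge X_T$. Now $B\ll Q\log^2T$, so $\Delta\to0$ as $T\to\infty$. By Cauchy's criterion $\delta$ exists, and
\begin{equation}\label{eq:rateT}
|D(X)-\delta|\ll\Delta\ll\bigl(Q^2(\log T)^4/T\bigr)^{1/3}\qquad(T\ge T_0,\ X\ge X_T).
\end{equation}

Given $X\ge16$, it remains to choose $T$. Let $\ell=\log\log X>1$ and
\begin{equation}\label{eq:T}
T=\frac{(\log X)^{1/A}}{KQ\ell^2},
\end{equation}
where $K$ is a large absolute constant. If $T<T_0$, the bound to be proved is $\gg_A1$ and holds trivially. Otherwise $T$ and $Q$ are at most $\log X$, and Lemma~\ref{lem:sizes} gives $N\le(\log X)^{1/A}/(8\ell)$. Thus $\log X_T\le8\ell N^A\le\log X$, and the theorem follows from \eqref{eq:rateT}.
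\end{proof}

\begin{remark}
The same argument gives a Wasserstein rate of the shape found in \cite[Th.~5.13]{BHU}, although we do not need it. Let $u$ be $1$-Lipschitz with $u(m)=0$. Jackson's theorem \cite[Th.~1.4]{Ri}, used in this way in \cite{KV}, provides a polynomial $P$ of degree at most $N$ with $|u(m+v)-P(v)|\le6B/N$ on $[-B,B]$. By \eqref{eq:L2} and Lemma~\ref{lem:average},
\[
\Av_Iu(E)-\int_{\Tt^N}u(m+g)\ll\frac W{\sqrt T}+\frac BN\ll\frac W{\sqrt T}\qquad(T\ge T_0,\ X\ge X_T).
\]
By Kantorovich--Rubinstein duality and completeness, the law $\mu_X$ of $E$ on $I$ has a limit $\mu$ for the metric $\mathscr W_1$, and $\mathscr W_1(\mu_X,\mu)\ll W/\sqrt T$. With the choice \eqref{eq:T}, this is $O\bigl(Q^{3/2}(\log\log X)^2(\log X)^{-1/(2A)}\bigr)$ as soon as $T\ge T_0$.
\end{remark}

\subsection{Upper bounds for generalized Skewes' numbers}

This subsection does not depend on the previous one. The amplitude $B$ exceeds $W$ by a factor of order $\log T$, while $W$ controls both the bias and the truncation error. Zeros of bounded height are therefore enough to overcome the bias.

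\begin{theorem}\label{th:general-skewes}
We have $\log\log x(t)\ll_AQ^A\log Q$.
\end{theorem}

\begin{proof}
Let $T\ge T_0$. The Riesz product $R(\omega)=\prod_{j\le N}(1+\cos\omega_j)$ is non-negative and satisfies $\int R=1$ and $\int R\cos\omega_j=\frac12$. Hence $G=(g-B/4)R$, which has degree at most $2$ in each variable, satisfies
\[
\int_{\Tt^N}G=\frac B4,\qquad\int_{\Tt^N}|G|\le2B.
\]
Since $N>8$, the average over $I=[X_T,2X_T]$ in Lemma~\ref{lem:average} is positive. So $S_T(Y)>B/4$ for some $Y\in I$. As $|S_T'|\le TB$, we have $S_T\ge B/8$ throughout $J=[Y,Y+1/(8T)]$.

Suppose that $E\le0$ on $J$. Then $m+S_T-E\ge B/8-|m|$ on $J$, and Lemma~\ref{lem:truncation}, \eqref{eq:W} and \eqref{eq:XT} give
\[
\frac B8\le|m|+\sqrt{8T}\,\|E-m-S_T\|_Y\ll W+\frac{\sqrt T\,Q\log q}{X_T}\ll W.
\]
But $B\gg W\log T$, and all these implied constants are absolute. We reach a contradiction by fixing $T$ to be the larger of $T_0$ and a suitable absolute constant. For this $T$, the function $E$ is positive somewhere on $J$, so $\log x(t)\le2X_T+1$. Finally $N\ll_AQ$, and therefore $\log X_T\ll_AQ^A\log Q$.
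\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:ab}$]
Apply Theorem~\ref{th:general-skewes} to a positive multiple of $\ind_{\{a\}}-\ind_{\{b\}}$. We have $Q\le\varphi(q)\log q$, which gives the first assertion. The second follows because $\log q\ll\varphi(q)$ and $\varphi(q)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:RNR}$]
Let $t$ be the sum of the $\rho(q)-1$ non-principal real characters modulo $q$. By orthogonality, $t=(\rho(q)-1)\ind_{R_q}-\ind_{NR_q}$. Since $|NR_q|=(\rho(q)-1)|R_q|$, we have $x(t)=x_{q;R,NR}$. As in \cite{BHU}, we may replace $q$ by $\gcd(q,4\rad(q))\ge3$, because the real characters to these two moduli are the same functions on $\Zz$. Theorem~\ref{th:general-skewes} then applies with
\[
Q\le\rho(q)\log(4\rad(q))\le3\rho(q)\log\rad(q).
\]
The result follows on taking one more logarithm, since $\rho(q)\log\rad(q)\ge2\log2>1$.
\end{proof}

\end{document}
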